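\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathbb{H}^{\infty}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ZZZ}{\overline{\mathcal{Z}}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Groups of elliptic elements of the Cremona group]{A short proof of Urech's theorem on groups of elliptic elements of the Cremona group}
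\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Urech proved that a subgroup of the complex plane Cremona group whose elements are all elliptic is bounded, preserves a rational fibration, or is a torsion group. We prove this from textbook facts on surfaces and linear algebraic groups, together with the construction of the Picard--Manin space. The proof uses neither Blanc's classification of maximal algebraic subgroups nor Cantat's theorem on finitely generated subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Groups of elliptic elements}
The Cremona group $\Cr_2(\C)=\Bir(\p^2_{\C})$ acts isometrically on a hyperbolic space $\h$ of infinite dimension, built from the divisor classes on all blow-ups of the plane. The degree of a transformation measures how far it moves the class of a line.

\begin{definition}
An element $g\in\Cr_2(\C)$ is \emph{elliptic} if it has a fixed point in $\h$, or equivalently if the degrees of its iterates are bounded. We call $G\subset\Cr_2(\C)$ a \emph{group of elliptic elements} if it contains only such elements, and \emph{bounded} if $\sup_{g\in G}\deg(g)<\infty$.
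\end{definition}

There are two well-known ways in which a group of elliptic elements can be unbounded.

\begin{example}
The maps $(x,y+r(x))$ with $r\in\C(x)$ form an unbounded group of elliptic elements. It \emph{preserves a rational fibration}: it permutes the fibers of a rational map $\p^2\dashrightarrow\p^1$ whose general fiber is a rational curve.
\end{example}

\begin{example}
Wright \cite{Wri79} found unbounded torsion groups of polynomial automorphisms of the plane. By work of Lamy \cite{Lam01}, some of them have no invariant fibration.
\end{example}

The main theorem of \cite{Ure21} says that there is no third way. The purpose of this note is to give a simpler proof of it.

\begin{theorem}[Urech]\label{main}
Every group of elliptic elements $G\subset\Cr_2(\C)$ has at least one of the following properties:
\begin{enumerate}
\item it is bounded;
\item it preserves a rational fibration;
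\item it is a torsion group.
\end{enumerate}
\end{theorem}

Our argument gives (3) in a more precise form: $G$ is the union of an increasing sequence of finite groups.

\subsection{Earlier work}
Cantat showed that a finitely generated group of elliptic elements satisfies (1) or (2) \cite[Proposition 6.14]{Can11}; see also \cite{Fav10}. Lonjou, Przytycki and Urech later proved that such a group always satisfies (1) \cite{LPU24}.

The only proof of Theorem \ref{main} known to us is Urech's. It is reproduced in \cite{Des21}, and it is the reference used in the recent paper \cite{FH26}. Starting from Cantat's theorem, it considers the closures of the finitely generated subgroups of $G$ in the Zariski topology of $\Cr_2(\C)$ \cite{BF13}. If their dimensions are unbounded, it appeals to Blanc's classification of the maximal algebraic subgroups into eleven families \cite{Bla09}. Otherwise $G$ normalizes a connected algebraic group. If that group is semi-simple, one studies centralizers of one-dimensional tori. If it is not, one passes to a commutative subgroup of its radical and examines the orbits.

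\subsection{The present proof}
An unbounded group of elliptic elements $G$ fixes an isotropic class $\xi$ in the completed Picard--Manin space. If $\xi$ is a divisor class on some surface, we conclude by contracting curves. If not, every element of $G$ fixes all sufficiently long truncations of $\xi$.

The simplification comes from using \emph{three truncations at once}. This exhibits $G$ as an increasing union of groups acting on surfaces of Picard number at least $3$. Such a surface has a ruling with a reducible fiber, so the second derived group of a connected group of automorphisms preserves every fiber. The derived series can therefore be used from the start, and of the cases in Urech's proof only the last one remains. We need no classification of algebraic subgroups, no discussion of unbounded dimension, no semi-simple groups and no centralizers. Nor do we use Halphen surfaces, the classification of degree growth, Weil's regularization theorem or the topology of $\Cr_2(\C)$.

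The other ideas have precedents, although we prove everything that we need. Lemma~\ref{class} is essentially a special case of \cite[Theorem 6.6]{Can11}, and its proof is an explicit form of a standard argument in Gromov hyperbolic spaces. Lemma~\ref{contract} adapts the classical proof of the uniqueness of minimal models; compare \cite{DF01}. The idea of separating classes of finite and infinite support, and of truncating the latter, comes to the best of our recollection from Cantat's treatment of finitely generated groups. The passage to identity components and the final analysis of the orbits of a commutative group follow Urech; see also Cantat's appendix to \cite{DP12}.

\begin{remark}
Avoiding centralizers has a further benefit. Lemma 5.3 in the February 2018 preprint version of \cite{Ure21} asserts that the elliptic elements commuting with all maps $(cx,y)$, $c\in\C^*$, have bounded degree. The involutions $(xy^n,1/y)$ show that this statement needs to be amended. Nothing below depends on it.
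\end{remark}

\section{Preliminaries}

\subsection{Rational surfaces}\label{surfaces}
A \emph{model} is a smooth projective surface $S$ together with a birational map to $\p^2$, by which we identify $\Bir(S)$ with $\Cr_2(\C)$. The group $\Pic(S)$ is a lattice, whose rank is the Picard number $\rho(S)$. We put $N(S)=\Pic(S)\otimes\R$.

We use the factorization of birational maps into blow-ups, Castelnuovo's contraction theorem, the Hodge index theorem, the adjunction formula, and the following two facts (see \cite{Bea96}). A smooth rational curve $C\subset S$ with $C^2=0$ moves in a pencil $|C|$, which defines a morphism $S\to\p^1$ with rational general fiber. If $S\not\simeq\p^2$, then $S$ has a birational morphism onto a Hirzebruch surface $\F_e$.

\subsection{The Picard--Manin space}\label{picardmanin}
We recall the construction from \cite{Man86} and \cite[\S 3]{Can11}. Let $\ZZ$ be the direct limit of the spaces $N(S)$ under pull-back by birational morphisms of models. It contains every $N(S)$ and carries the intersection form. It has an orthogonal basis consisting of the class $\ell$ of a line and the exceptional classes $e_p$, where $p$ runs over the proper and infinitely near points of $\p^2$. Here $\ell^2=1$ and $e_p^2=-1$. The completion of $\ZZ$ is
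\[
\ZZZ=\Big\{a\ell-\sum_p a_pe_p \;\Big|\; \sum_p a_p^2<\infty\Big\},
\]
and $\h=\{v\in\ZZZ\mid v^2=1,\ v\cdot\ell>0\}$, with distance given by $\cosh d(v,w)=v\cdot w$. For $o\in\h$, the intersection form is negative definite on $o^\perp$, and $\|w\|=\sqrt{-w^2}$ is a Hilbert norm on this subspace.

The Cremona group acts on $\ZZZ$ by continuous linear maps preserving $\ZZ$, $\h$ and the intersection form. The following properties are immediate from the definition of this action.
\begin{enumerate}
\item[(a)] If $g=\eta\circ\pi^{-1}$ for birational morphisms $\pi,\eta\colon Y\to S$, then $g$ fixes a class $w\in N(S)$ if and only if $\pi^*w=\eta^*w$. Automorphisms of $S$ act on $N(S)$ in the usual way.
\item[(b)] If $p$ is not one of the finitely many base-points of $g$, then $ge_p=e_q$ for some $q$.
\item[(c)] $\deg(g)=g\ell\cdot\ell=\deg(g^{-1})$.
\end{enumerate}
By (c), a group is bounded exactly when its orbits in $\h$ are bounded. So boundedness does not depend on the choice of birational coordinates, and a group that fixes a class of positive square is bounded. Recall also that $\deg(gh)\le\deg(g)\deg(h)$.

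\subsection{Linear groups}\label{groups}
By a theorem of Minkowski, the kernel of $\GL_n(\Z)\to\GL_n(\Z/3\Z)$ is torsion-free. Hence torsion subgroups of $\GL_n(\Z)$ are finite.

Let $A$ be a connected complex linear algebraic group (see \cite{Bor91}). It is a rational variety, and its derived groups $D^0A=A$, $D^{k+1}A=[D^kA,D^kA]$ are closed and connected. If $A$ is commutative, then $A\simeq\C^r\times(\C^*)^s$, and its group of algebraic automorphisms is $\GL_r(\C)\times\GL_s(\Z)$.

Suppose that $A$ acts on a model. Rosenlicht's theorem \cite{Ros56} states that, on some invariant dense open set, the orbits are the fibers of a morphism. If the action is non-trivial and has no dense orbit, then the general orbits and the base of this morphism are curves, and they are rational by L\"uroth's theorem. In this case \emph{the orbits of $A$ define a rational fibration}.

\begin{definition}
A model $S$ is a \emph{linear model} for a subgroup $H\subset\Cr_2(\C)$ if $H\subset\aut(S)$ and $H$ fixes an ample class in $\Pic(S)$.
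\end{definition}

A group with a linear model is bounded. A multiple of the ample class embeds $S$ in a projective space, so the stabilizer $L\subset\aut(S)$ of this class is a linear algebraic group. We write $\overline H$ for the closure of $H$ in $L$.

\begin{lemma}\label{closure}
The subgroup $\overline H\subset\Cr_2(\C)$ and its structure of algebraic group do not depend on the linear model or on the ample class.
\end{lemma}

\begin{proof}
Let $(S,L)$ and $(S',L')$ be two choices, and let $T\subset S\times S'$ be the closure of the graph of the birational map identifying the two models. The stabilizer of $T$ in $L\times L'$ is a closed subgroup. It consists of the pairs whose two entries are the same element of $\Cr_2(\C)$, so it contains $H$, embedded diagonally. Its projections to $L$ and $L'$ are injective homomorphisms, hence closed embeddings because the characteristic is zero. They identify the closures of $H$ in the three groups.
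\end{proof}

\section{Invariant classes}

The first lemma of this section produces an invariant class in $\ZZZ$. The second turns invariant classes in $\ZZ$ into a fibration or a linear model.

\begin{lemma}\label{class}
An unbounded group of elliptic elements $G$ fixes a class $\xi\in\ZZZ$ with $\xi^2=0$ and $\xi\cdot\ell=1$.
\end{lemma}

\begin{proof}
For $g\in G$ put $|g|=\sqrt{\deg(g)}$ and $x_g=g\ell/\deg(g)$. The differences $x_g-x_h$ lie in the Hilbert space $\ell^\perp$. Put $\delta(g,h)=\|x_g-x_h\|/\sqrt2$. Since $x_g^2$ and $x_h^2$ are positive,
\begin{equation}\label{first}
\delta(g,h)\le\sqrt{x_g\cdot x_h}=\frac{|g^{-1}h|}{|g|\,|h|}.
\end{equation}
Let $o\in\h$ be a fixed point of $g$. Then $w=g\ell-\ell$ lies in $o^\perp$, so
\[
2(\deg(g^2)-1)=\|gw+w\|^2\le4\|w\|^2=8(\deg(g)-1).
\]
Hence $|g^2|\le2|g|$, and \eqref{first} gives
\begin{equation}\label{second}
\delta(g,g^{-1})\le 2/|g|.
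\end{equation}

Now let $g,h\in G$, and put $f=gh^{-1}$, $a=|g|$, $b=|h|$, $c=|f|$. Apply the triangle inequality along $g,g^{-1},h^{-1},h$ and along $g,f,f^{-1},h$. By \eqref{first} and \eqref{second} we get
\[
\delta(g,h)\le\frac2a+\frac{c}{ab}+\frac2b
\qquad\text{and}\qquad
\delta(g,h)\le\frac{b}{ac}+\frac2c+\frac{a}{bc}=\frac{(a+b)^2}{abc}.
\]
Using the first bound if $c\le a+b$ and the second one otherwise, we find
\[
\delta(g,h)\le 3/|g|+3/|h|.
\]
So $x_g$ converges to a class $\xi$ as $\deg(g)\to\infty$ in $G$. We have $\xi\cdot\ell=1$ and $\xi^2=\lim\deg(g)^{-2}=0$.

Fix $h\in G$. Then $hx_g=(hx_g\cdot\ell)\,x_{hg}$, and $\deg(hg)\ge\deg(g)/\deg(h)$ tends to infinity with $\deg(g)$. In the limit, $h\xi=\lambda\xi$ for some $\lambda\in\R$. If $o\in\h$ is fixed by $h$, then $\xi\cdot o=h\xi\cdot ho=\lambda\,\xi\cdot o$. As $o^\perp$ is negative definite, $\xi\cdot o\neq0$, and so $\lambda=1$.
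\end{proof}

\begin{lemma}\label{contract}
Let $H$ be a group of elliptic elements that fixes pointwise a finite-dimensional subspace $V\subset\ZZ$. Suppose that $V$ contains a class $v\neq0$ with $v^2\ge0$. Then either $v^2=0$ and $H$ preserves a rational fibration, or $H$ has a linear model $S$ with $\rho(S)\ge\dim V$.
\end{lemma}

\begin{proof}
Among the models with $V\subset N(S)$, choose one with $\rho(S)$ minimal.

\textbf{Case 1.} Some $g\in H$ is not an automorphism of $S$. Write $g=\eta\circ\pi^{-1}$ with birational morphisms $\pi,\eta\colon Y\to S$ and $\rho(Y)$ minimal. Then $\rho(Y)>\rho(S)$, so $\eta$ contracts a $(-1)$-curve $E$. By the minimality of $Y$, the image $C=\pi(E)$ is a curve. For $w\in V$, property (a) gives
\[
w\cdot C=\pi^*w\cdot E=\eta^*w\cdot E=0.
\]
The class $K_Y-\pi^*K_S$ is represented by an effective $\pi$-exceptional divisor, which does not contain $E$. Thus $K_S\cdot C\le K_Y\cdot E=-1$.

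If $C^2<0$, then $C$ is a $(-1)$-curve by adjunction. Contracting it gives a model $S'$ with $V\subset C^\perp=N(S')$, against the choice of $S$. Hence $C^2\ge0$. Since $v\cdot C=0$, the Hodge index theorem forces $C^2=v^2=0$ and $C\in\R v$. By adjunction, $C$ is a smooth rational curve. The group $H$ fixes its class, and therefore preserves the rational fibration given by $|C|$.

\textbf{Case 2.} $H\subset\aut(S)$. Let $g\in H$ and let $u\in\Pic(S)$ be ample. Because $g$ is elliptic, the numbers $g^nu\cdot u$ are bounded, while $(g^nu)^2=u^2$. By the Hodge index theorem, the classes $g^nu$ form a bounded, hence finite, subset of the lattice $\Pic(S)$. Ample classes span $N(S)$, so $g$ acts on $\Pic(S)$ with finite order. By Minkowski's theorem, $H$ acts on $\Pic(S)$ through a finite group. The sum of the $H$-orbit of $u$ is an invariant ample class, so $S$ is a linear model.
\end{proof}

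\section{Proof of Theorem \ref{main}}

Two more lemmas deal with an invariant class that does not lie in $\ZZ$.

\begin{lemma}\label{chain}
Let $G$ be a group of elliptic elements that fixes a class $\xi\in\ZZZ\setminus\ZZ$ with $\xi^2=0$ and $\xi\cdot\ell=1$. Then $G$ is the union of subgroups $G_1\subset G_2\subset\cdots$ such that each $G_n$ has a linear model $S_n$ with $\rho(S_n)\ge3$.
\end{lemma}

\begin{proof}
Write $\xi=\ell-\sum a_pe_p$, so that $a_p=\xi\cdot e_p$ and $\sum a_p^2=1$. Infinitely many $a_p$ are non-zero. Hence the non-zero values of $|a_p|$ form a sequence $t_1>t_2>\cdots$ tending to $0$, and each is taken finitely often. Put
\[
P_n=\{p\mid 0<|a_p|<t_n\},\qquad
\xi_n=\xi+\sum_{p\in P_n}a_pe_p=\ell-\sum_{|a_p|\ge t_n}a_pe_p .
\]
The classes $\xi_n$ lie in $\ZZ$ and satisfy $\xi_n^2=\sum_{p\in P_n}a_p^2>0$. They are linearly independent, since their supports increase strictly.

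Let $g\in G$. For large $n$, the set $P_n$ contains no base-point of $g$ or $g^{-1}$. By (b), each of these two maps then sends every $e_p$ with $p\in P_n$ to some $e_q$, and $a_q=a_p$ because $\xi$ is fixed. So $g$ permutes the terms of $\sum_{p\in P_n}a_pe_p$, and therefore $g\xi_n=\xi_n$. This shows that $G$ is the union of the subgroups
\[
G_n=\{g\in G\mid g\xi_m=\xi_m\text{ for all }m\ge n\}.
\]
Now apply Lemma \ref{contract} to $G_n$, with $V$ spanned by $\xi_n,\xi_{n+1},\xi_{n+2}$ and $v=\xi_n$.
\end{proof}

\begin{lemma}\label{derived}
If a connected linear algebraic group $A$ acts on a model $S$ with $\rho(S)\ge3$, then $D^2A$ has no dense orbit.
\end{lemma}

\begin{proof}
Choose a birational morphism $S\to\F_e$, and let $\varphi\colon S\to\p^1$ be its composition with a ruling of $\F_e$. Since $\rho(S)>2=\rho(\F_e)$, some fiber of $\varphi$ contains a $(-1)$-curve $E$. The connected group $A$ acts trivially on $\Pic(S)$. So it permutes the fibers of $\varphi$, and it preserves $E$, which is the only curve in its class. Thus $A$ acts on the base $\p^1$ with a fixed point. The stabilizer of a point in $\PGL_2(\C)$ is the metabelian group $\C\rtimes\C^*$, so $D^2A$ maps every fiber of $\varphi$ to itself.
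\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $G$ is unbounded. Let $\xi$ be the class given by Lemma \ref{class}. If $\xi\in\ZZ$, then Lemma \ref{contract} with $V=\R\xi$ shows that $G$ preserves a rational fibration, since a group with a linear model is bounded.

Suppose that $\xi\notin\ZZ$. Take $G_n$ and $S_n$ as in Lemma \ref{chain}, and let $A_n$ be the identity component of $\overline{G_n}$. The surface $S_{n+1}$ is also a linear model for $G_n$. So by Lemma~\ref{closure},
\[
A_1\subset A_2\subset\cdots
\]
is a chain of connected linear algebraic groups, each closed in the next. The group $G_n$ acts on each derived group of $A_n$ by conjugation, through algebraic automorphisms. Let $k\ge0$ be the least integer such that none of the groups $D^kA_n$ has a dense orbit. It exists by Lemma \ref{derived}. There are three cases, one for each conclusion of the theorem.

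\textbf{Case 1.} Some $D^kA_n$ is non-trivial. Its orbits define a rational fibration (Section~\ref{groups}). For $m\ge n$, the orbits of $D^kA_m$ on $S_m$ are irreducible, have dimension at most one, and contain the orbits of $D^kA_n$. So they define the same fibration. As $G_m$ normalizes $D^kA_m$, it preserves this fibration. This holds for all $m\ge n$, so $G$ preserves it too.

\textbf{Case 2.} All the groups $D^kA_n$ are trivial, and $k=0$. Then every $G_n$ is finite, and $G$ is a torsion group.

\textbf{Case 3.} All the groups $D^kA_n$ are trivial, and $k\ge1$. Then the groups $M_n=D^{k-1}A_n$ are commutative, and for large $n$ they have a dense orbit. A commutative group acting faithfully acts freely on a dense orbit, because all points of the orbit have the same stabilizer. So $\dim M_n=2$ for large $n$. Being connected and nested, these groups are all equal to one group $M\simeq\C^r\times(\C^*)^s$, with $r+s=2$. Consequently, conjugation by any $g\in G$ is an algebraic automorphism $\alpha_g\in\GL_r(\C)\times\GL_s(\Z)$ of $M$.

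Identify the dense orbit with $M\subset\C^2$. This gives birational coordinates $(x,y)$ in which $M$ acts on itself by translations. We have $g(uz)=\alpha_g(u)g(z)$ for all $u\in M$, as rational maps of $z\in M$. Fixing a point $z$ where $g\colon M\dashrightarrow M$ is defined and letting $u$ vary, we see that $g$ is $\alpha_g$ followed by a translation of $M$.

The kernel of the resulting homomorphism $G\to\GL_s(\Z)$ thus consists of maps of degree $1$ in $(x,y)$. Its image is finite. This is clear if $s\le1$. If $s=2$, then $g=(\lambda x^ay^b,\mu x^cy^d)$, and the entries $a,b,c,d$ of $\alpha_g$ are at most $\deg(g)$ in absolute value. Since the iterates of $g$ have bounded degree, $\alpha_g$ has finite order, and Minkowski's theorem applies. So $G$ has a bounded subgroup of finite index, and is itself bounded.
\end{proof}

\begin{thebibliography}{LPU24}

\bibitem[Bea96]{Bea96}
A.~Beauville, \emph{Complex algebraic surfaces}, 2nd ed., Cambridge University Press, 1996.

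\bibitem[BF13]{BF13}
J.~Blanc and J.-P.~Furter, \emph{Topologies and structures of the Cremona groups}, Ann. of Math. (2) \textbf{178} (2013), 1173--1198.

\bibitem[Bla09]{Bla09}
J.~Blanc, \emph{Sous-groupes alg\'ebriques du groupe de Cremona}, Transform. Groups \textbf{14} (2009), 249--285.

\bibitem[Bor91]{Bor91}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Can11]{Can11}
S.~Cantat, \emph{Sur les groupes de transformations birationnelles des surfaces}, Ann. of Math. (2) \textbf{174} (2011), 299--340.

\bibitem[D\'es21]{Des21}
J.~D\'eserti, \emph{The Cremona group and its subgroups}, American Mathematical Society, 2021; arXiv:1902.03262.

\bibitem[DF01]{DF01}
J.~Diller and C.~Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem[DP12]{DP12}
T.~Delzant and P.~Py, \emph{K\"ahler groups, real hyperbolic spaces and the Cremona group}, with an appendix by S.~Cantat, Compos. Math. \textbf{148} (2012), 153--184.

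\bibitem[Fav10]{Fav10}
C.~Favre, \emph{Le groupe de Cremona et ses sous-groupes de type fini}, S\'eminaire Bourbaki, Exp.~998, Ast\'erisque \textbf{332} (2010), 11--43.

\bibitem[FH26]{FH26}
J.-P.~Furter and I.~Hed\'en, \emph{The derived length of subgroups of the Cremona group}, arXiv:2609.08876 (2026).

\bibitem[Lam01]{Lam01}
S.~Lamy, \emph{Dynamique des groupes paraboliques d'automorphismes polynomiaux de $\C^2$}, Bol. Soc. Brasil. Mat. \textbf{32} (2001), 185--212.

\bibitem[LPU24]{LPU24}
A.~Lonjou, P.~Przytycki and C.~Urech, \emph{Finitely generated subgroups of algebraic elements of plane Cremona groups are bounded}, J. \'Ec. polytech. Math. \textbf{11} (2024), 1011--1028.

\bibitem[Man86]{Man86}
Yu.~I.~Manin, \emph{Cubic forms}, 2nd ed., North-Holland, 1986.

\bibitem[Ros56]{Ros56}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

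\bibitem[Ure21]{Ure21}
C.~Urech, \emph{Subgroups of elliptic elements of the Cremona group}, J. Reine Angew. Math. \textbf{770} (2021), 27--57; arXiv:1802.08485.

\bibitem[Wri79]{Wri79}
D.~Wright, \emph{Abelian subgroups of $\aut_k(k[X,Y])$ and applications to actions on the affine plane}, Illinois J. Math. \textbf{23} (1979), 579--634.

\end{thebibliography}

\end{document}
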